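\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title[On the Random Model for Toric Orbits]
{On the Random Model for Toric Orbits in the Affine Sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Kontorovich and Lagarias on
the almost sure lower growth rate of the number of prime factors in their random
model for toric orbits. The only estimates for primes that we use are those of
Chebyshev and Mertens.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

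The Affine Sieve of Bourgain-Gamburd-Sarnak \cite{BGS} and Salehi
Golsefidy-Sarnak \cite{SGS} finds almost prime values of a polynomial on an
integral orbit of a linear group. It requires that the identity component of the
group's Zariski closure have no nontrivial torus as a quotient. For toric orbits
the conclusion is expected to fail in general, and \cite[Appendix]{SGS} supports
this expectation with a Borel-Cantelli heuristic. Kontorovich and Lagarias
\cite{KL} made the heuristic quantitative, by determining how few prime factors
occur infinitely often in a random model of such an orbit. Our purpose is to
reprove their theorem by a direct count.

\subsection{The Probabilistic Model}\

Fix an integer $k\ge1$ and a real number $C>1$. Let $x_{j,n}$, for $1\le j\le k$
and $n\ge1$, be independent random variables, with $x_{j,n}$ uniform on the
integers in $[1,C^n]$. These stand in for the values of $k$ irreducible
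polynomials at the $n$th point of an exponentially growing orbit. Writing
$\Omega$ for the number of prime factors with multiplicity, set
$$
W_n \ := \ \Omega(x_{1,n}\cdots x_{k,n}) \ = \
\Omega(x_{1,n})+\cdots+\Omega(x_{k,n}).
$$

\begin{thm}[{\cite[\S1.1]{KL}}]\label{thm:main1}
Almost surely,
$$
\liminf_{n\to\infty}\frac{W_n}{\log n} \ = \ \beta_k .
$$
Here $\beta_k$ is the only number in $[0,k-1]$ satisfying
\begin{equation}\label{eq:beta}
\beta_k(1-\log\beta_k+\log k) \ = \ k-1,
\end{equation}
with the convention $0\log0=0$. It is positive exactly when $k\ge2$.
\end{thm}

The value $\beta_2\approx0.373365$ is the constant in the Toral Affine Sieve
Conjecture of \cite[\S1.2]{KL}; see also Grantham-Granville \cite[\S7]{GG}. We
are concerned only with the model, and prove nothing about that conjecture.

The second theorem on the model concerns the last time an almost prime appears.
It too has a quick proof, which we include.

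\begin{thm}[{\cite[\S1.1]{KL}}]\label{thm:main2}
Let $R\ge k\ge2$ be fixed, and put $\fn:=\sup\{n\ge1:W_n\le R\}$, where
$\sup\varnothing=0$. Then
\begin{enumerate}
\item $\fn$ is almost surely finite, and
\item $\bE[\fn^\ell]=\infty$ for every $\ell\ge k-1$.
\end{enumerate}
\end{thm}

\subsection{The Method and Earlier Work}\

As in \cite{KL}, Theorem \ref{thm:main1} is reduced by the Borel-Cantelli lemmas
to an estimate for a single draw. The difference lies in that estimate. The proof
in \cite[\S3]{KL}, which is the only one we know in the literature, quotes the
Sathe-Selberg asymptotic formula \cite{Sel} for the number of $x\le T$ with
$\Omega(x)=r$, a theorem obtained by complex analysis. The formula is applied
only for $r\le\frac32\log\log T$, so the coordinates are sorted into two classes,
according to the size of $\Omega$. One then optimizes over the distribution of
the prime factors and over the sizes of the classes.

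Our argument needs no asymptotic formula, no cases, and no optimization. It rests
on one observation. Put $y=T^{1/R}$. An integer $1<x\le T$ with at most $R$ prime
factors is a prime times a cofactor $m\le T/y$, and conversely any product of at
most $R-1$ primes up to $y$ lies in this range of cofactors. In the model, $R$ has
size $\log\log T$, so $\log(T/m)$ is essentially $\log T$ throughout the range.
Chebyshev's estimate therefore counts the last prime accurately enough in both
directions, and what remains is a sum over $m$ which factors.

The individual devices are classical, and the bounds they give for one integer
are weak forms of known ones. Counting ordered tuples of primes is the method of
\cite[\S22.18]{HW}. Weighting by $z^{\Omega}$ is the exponential moment method of
Chernoff \cite{Che}; for its use with prime factors, see Norton \cite{Nor} and
Hall-Tenenbaum \cite[Chap.~0]{HT}. Removing the largest prime factor is also
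standard. The closest instance we know is Ford's proof \cite[\S3]{For} of a
generalization of the Hardy-Ramanujan inequality \cite{HR}.

One could assemble other proofs of Theorem \ref{thm:main1} from these sources,
but each brings in an auxiliary theorem that we do without. The usual exponential
moment argument needs a mean value theorem for multiplicative functions, as in
\cite{HT}. We avoid it by keeping the condition $\Omega\le R$ inside the
expectation. Ford controls the factor $1/\log(T/m)$ by a decomposition into
ranges and Rankin's trick, which is unnecessary here because a loss of a factor
$R$ is harmless. Finally, Mehrdad-Zhu \cite{MZ} prove a large deviation principle
for the number of distinct prime factors without complex analysis, but through
several truncations, a comparison of high moments, and the G\"artner-Ellis
theorem.

\subsection{Organization}\

Theorem \ref{thm:main1} is proved in \S\ref{sec:pf1}, and Theorem
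\ref{thm:main2} is deduced in \S\ref{sec:pf2}.

\subsection{Notation}\

The letter $p$, with or without a subscript, denotes a prime, and $\pi(u)$ is the
number of primes up to $u$. The symbols $O$, $\ll$, $\asymp$, $\sim$ and $o(1)$
have their usual meanings, with limits taken as $n\to\infty$. They may depend on
the fixed parameters $k$, $C$ and $t$, but never on a variable of summation.

\section{Proof of Theorem \ref{thm:main1}}\label{sec:pf1}

\subsection{The constant $\beta_k$}\

Let $g(t):=t+t\log(k/t)$ for $0<t\le k$, and let $g(0):=0$. Then $g$ is
continuous on $[0,k]$, and it is strictly increasing, since $g'(t)=\log(k/t)$.
Also $g(t)\ge t$. Equation \eqref{eq:beta} reads $g(\beta_k)=k-1$, so it has
exactly one solution in $[0,k-1]$, and this solution vanishes only for $k=1$.

\subsection{Counting the last prime}\

We use the estimates of Chebyshev and Mertens
\cite[Theorems 7 and 427]{HW}: for real $u\ge2$,
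\begin{equation}\label{eq:CM}
\pi(u) \ \asymp \ \frac u{\log u},
\qquad\qquad
\sum_{p\le u}\frac1p \ = \ \log\log u+O(1).
\end{equation}
Fix $0<t<k$, and set
$$
z:=t/k,\qquad T:=C^n,\qquad R:=t\log n,\qquad y:=T^{1/R}.
$$
Take $n$ large enough that $R\ge k$ and $y\ge2$. Both $\log y$ and $\log T$ are
$n^{1+o(1)}$. If $1\le m\le T/y$, then $T/m$ lies between $y$ and $T$, so
Chebyshev's estimate gives
\begin{equation}\label{eq:last}
\pi(T/m) \ = \ \frac Tm\, n^{-1+o(1)},
\qquad\text{uniformly for }1\le m\le T/y.
\end{equation}
By Mertens' estimate,
\begin{equation}\label{eq:S}
S \ := \ \sum_{p\le y}\frac1p \ \sim \ \log n,
\qquad\qquad
\prod_{p\le T}\Big(1-\frac zp\Big)^{-1} \ = \ n^{z+o(1)},
\end{equation}
where for the product we used $-\log(1-z/p)=z/p+O(1/p^2)$.

\subsection{Estimate for one draw}\

\begin{prop}\label{prop:draw}
For each fixed $0<t<k$,
$$
\bP[W_n\le t\log n] \ = \ n^{g(t)-k+o(1)}.
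$$
\end{prop}

Below, $x$ denotes a uniform random integer in $[1,T]$, so that each value has
probability $1/\lfloor T\rfloor\sim1/T$.

\subsubsection{Proof of the lower bound}\

Let $r:=\lfloor R/k\rfloor=\lfloor z\log n\rfloor$. Choose any primes
$p_1,\dots,p_{r-1}\le y$. Their product $m$ is at most $y^{R-1}=T/y$. Now choose
any prime $p_r\le T/m$. The integer $p_1\cdots p_r$ is at most $T$, has $r$ prime
factors, and arises from at most $r!$ ordered choices. Hence by \eqref{eq:last},
$$
\bP[\Omega(x)=r]
\ \ge \
\frac1{r!\,T}\sum_{p_1,\dots,p_{r-1}\le y}\pi\Big(\frac T{p_1\cdots p_{r-1}}\Big)
\ = \
n^{-1+o(1)}\,\frac{S^{r-1}}{r!}.
$$
We have $\log r!=r\log r-r+O(\log r)$, and $S/r\to1/z$ by \eqref{eq:S}. Therefore
$$
\log\frac{S^{r-1}}{r!} \ = \ r\Big(1+\log\frac Sr\Big)+O(\log r)
\ = \ (z-z\log z+o(1))\log n.
$$
If all $k$ coordinates have exactly $r$ prime factors, then $W_n\le R$. So by
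independence,
$$
\bP[W_n\le R] \ \ge \ n^{k(z-z\log z-1)+o(1)} \ = \ n^{g(t)-k+o(1)}.
$$

\subsubsection{Proof of the upper bound}\

Let $1<a\le T$ be an integer with $\Omega(a)\le R$, and write $a=mp$ with $p$ its
largest prime factor. Then $p\ge a^{1/R}$, so $m\le a^{1-1/R}\le T/y$. Since
$z<1$, we also have $z^{\Omega(a)}\le z^{\Omega(m)}$. Counting $a=1$ separately,
and using \eqref{eq:last} and \eqref{eq:S}, we find
\begin{align*}
\sum_{\substack{a\le T\\ \Omega(a)\le R}}z^{\Omega(a)}
\ &\le \ 1+\sum_{m\le T/y}z^{\Omega(m)}\,\pi(T/m)\\
&\le \ 1+T\,n^{-1+o(1)}\prod_{p\le T}\Big(1-\frac zp\Big)^{-1}
\ = \ T\,n^{z-1+o(1)}.
\end{align*}
On the event $W_n\le R$, every coordinate has at most $R$ prime factors, and
$z^{W_n-R}\ge1$. So by independence,
\begin{align*}
\bP[W_n\le R]
\ &\le \ z^{-R}\,
\Big(\bE\big[z^{\Omega(x)}\,\mathbf 1_{\Omega(x)\le R}\big]\Big)^k\\
&\le \ n^{-t\log z+k(z-1)+o(1)} \ = \ n^{g(t)-k+o(1)}.
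\end{align*}
This proves Proposition \ref{prop:draw}. \qed

\subsection{Proof of Theorem \ref{thm:main1}}\

If $0<t<\beta_k$, then $g(t)-k<-1$, and the probabilities in Proposition
\ref{prop:draw} have a finite sum. By the first Borel-Cantelli lemma, almost
surely $W_n>t\log n$ for all large $n$.

If $\beta_k<t<k$, then $g(t)-k>-1$, and the sum diverges. The draws are
independent, so by the second Borel-Cantelli lemma, almost surely
$W_n\le t\log n$ for infinitely many $n$.

Letting $t$ tend to $\beta_k$ through rationals from each side gives the theorem.
(When $k=1$ we have $\beta_1=0$, and the inequality $W_n\ge0$ replaces the first
case.) \qed

\section{Proof of Theorem \ref{thm:main2}}\label{sec:pf2}

Now $R\ge k\ge2$ is fixed. Since $\beta_k>0$, Theorem \ref{thm:main1} shows that
$W_n\to\infty$ almost surely. This is part (1), and it implies that
$\bP[\fn\le n]\to1$.

For part (2), note that $\fn=n$ if and only if $W_n\le R$ and $\fn\le n$. The
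event $\fn\le n$ depends only on the draws after the $n$th, so it is independent
of $W_n$. Moreover, $W_n\le R$ whenever the $k$ coordinates are all prime. For
large $n$, Chebyshev's estimate thus gives
$$
\bP[\fn=n] \ = \ \bP[W_n\le R]\;\bP[\fn\le n]
\ \ge \ \frac12\Big(\frac{\pi(C^n)}{C^n}\Big)^k \ \gg \ n^{-k}.
$$
Hence $\bE[\fn^\ell]=\sum_n n^\ell\,\bP[\fn=n]$ diverges for $\ell\ge k-1$. \qed

\begin{rmk}
Both theorems remain true, as noted in \cite{KL}, if $x_{j,n}$ is drawn from
$[1,C_j^n]$ for fixed constants $C_1,\dots,C_k>1$. The proofs above cover this
case: they estimate one coordinate at a time and then multiply, and the exponents
of $n$ do not depend on $C$.
\end{rmk}

\begin{thebibliography}{BGS10}

\bibitem[BGS10]{BGS}
J.~Bourgain, A.~Gamburd, and P.~Sarnak.
Affine linear sieve, expanders, and sum-product.
\emph{Invent. Math.} 179 (2010), 559--644.

\bibitem[Che52]{Che}
H.~Chernoff.
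A measure of asymptotic efficiency for tests of a hypothesis based on the sum of
observations.
\emph{Ann. Math. Statist.} 23 (1952), 493--507.

\bibitem[For21]{For}
K.~Ford.
A Hardy-Ramanujan type inequality for shifted primes and sifted sets.
arXiv:2101.03440, 2021.

\bibitem[GG23]{GG}
J.~Grantham and A.~Granville.
Fibonacci primes, primes of the form $2^n-k$ and beyond.
arXiv:2307.07894, 2023.

\bibitem[HR17]{HR}
G.~H.~Hardy and S.~Ramanujan.
The normal number of prime factors of a number $n$.
\emph{Quart. J. Math.} 48 (1917), 76--92.

\bibitem[HT88]{HT}
R.~R.~Hall and G.~Tenenbaum.
\emph{Divisors}.
Cambridge Tracts in Mathematics 90, Cambridge University Press, 1988.

\bibitem[HW79]{HW}
G.~H.~Hardy and E.~M.~Wright.
\emph{An Introduction to the Theory of Numbers}.
Fifth edition, Oxford University Press, 1979.

\bibitem[KL18]{KL}
A.~Kontorovich and J.~Lagarias.
On toric orbits in the affine sieve.
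arXiv:1808.03235, 2018.

\bibitem[MZ13]{MZ}
B.~Mehrdad and L.~Zhu.
Moderate and large deviations for the Erd\H{o}s-Kac theorem.
arXiv:1311.6180, 2013.

\bibitem[Nor76]{Nor}
K.~K.~Norton.
On the number of restricted prime factors of an integer. I.
\emph{Illinois J. Math.} 20 (1976), 681--705.

\bibitem[Sel54]{Sel}
A.~Selberg.
Note on a paper by L.~G.~Sathe.
\emph{J. Indian Math. Soc.} 18 (1954), 83--87.

\bibitem[SGS13]{SGS}
A.~Salehi Golsefidy and P.~Sarnak.
The affine sieve.
\emph{J. Amer. Math. Soc.} 26 (2013), 1085--1105.

\end{thebibliography}

\end{document}
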